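\documentclass[a4paper,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[linktocpage,breaklinks]{hyperref}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phi{\varphi}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\bbC{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\Ocal{\mathcal O}
\newcommand\Ecal{\mathcal E}
\newcommand\hi{{\hat\imath}}
\newcommand\hj{{\hat\jmath}}
\newcommand\set[1]{\{#1\}}
\newcommand\pair[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
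\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{defn}{Definition}

\title[Global Torelli theorem for Campedelli surfaces]{Periods of line arrangements and the global Torelli theorem for Campedelli surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every classical Campedelli surface is determined by the polarised Hodge structure of its universal cover, together with the action of the fundamental group. For surfaces with ample canonical class, an \'etale cover of degree four is enough, whereas a double cover is not.

The first statement follows from a strong global Torelli theorem for intersections of diagonal quadrics: for all such surfaces of general type with at worst rational double points, a Hodge isometry preserving the canonical class is induced by a unique isomorphism, up to reflections in $(-2)$-curves. No genericity or equivariance is assumed.
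\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Campedelli surface has $p_g=0$, so its Hodge structure says nothing about its moduli. Oudompheng \cite{Oud} proposed to use cohomology with local coefficients instead, as is done for Enriques surfaces, and described the period map of a local system of rank one. That map has fibres of dimension two. We show here that the period map obtained by taking all the local systems together is injective on the whole moduli space. All varieties are complex.

\subsection*{Campedelli surfaces}

By a \emph{Campedelli surface} we mean a smooth minimal surface $X$ of general type with $p_g=0$, $K_X^2=2$ and fundamental group $G\simeq(\Z/2)^3$. It may contain $(-2)$-curves. Its canonical model is an abelian cover of the plane branched over seven lines, indexed by the nonzero characters $\kappa$ of $G$, and it depends on six moduli \cite{Miy,AP}.

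Each $\kappa$ defines a local system $\Z_\kappa$. By the main theorem of \cite{Oud}, the periods of $H^2(X,\Z_\kappa)$ depend only on the six lines other than $\kappa$, and they identify a finite quotient of the GIT moduli space of six lines with a Baily--Borel compactification of dimension four. So these periods forget one line, and determine the other six only up to certain permutations and a Cremona transformation.

If $Y$ is the universal cover of $X$, then $H^2(Y,\Z)=H^2(X,\Z[G])$ is a lattice in the sum of $H^2(X,\Q)$ and the seven spaces $H^2(X,\Z_\kappa)\otimes\Q$. On this lattice no ambiguity remains.

\begin{thmA}
Let $X$, $X'$ be Campedelli surfaces, with universal covers $Y$, $Y'$ and deck groups $G$, $G'$. Let $\phi\colon H^2(Y,\Z)\to H^2(Y',\Z)$ be a Hodge isometry such that $\phi(K_Y)=K_{Y'}$ and $\phi G\phi^{-1}=G'$. Then $X\simeq X'$. More precisely, up to reflections in $(-2)$-curves, $\phi$ is induced by a lift of an isomorphism $X\to X'$.
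\end{thmA}

The action of $G$ cannot be dropped. Without it, the Hodge structure determines $X$ up to at most $30$ possibilities, and exactly $30$ in general (corollary \ref{corol:thirty}).

\subsection*{Arrangements of lines}

The canonical model of $Y$ is an intersection of four diagonal quadrics in $\PP^6$. More generally, $n$ lines with at worst triple points define an intersection of $n-3$ diagonal quadrics in $\PP^{n-1}$, Hirzebruch's Kummer cover of exponent two \cite{Hir}. It is a K3 surface for $n=6$, and is of general type for $n\geq7$. We deduce theorem A from the following result, in which no group action is given.

\begin{thmB}
Let $n\geq7$, and let $Y$, $Y'$ be the minimal resolutions of two surfaces in $\PP^{n-1}$ which are complete intersections of diagonal quadrics and have at worst rational double points. Every Hodge isometry $\phi\colon H^2(Y,\Z)\to H^2(Y',\Z)$ with $\phi(K_Y)=K_{Y'}$ can be written in a unique way as
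\[ \phi=w\circ f_*, \]
where $f\colon Y\to Y'$ is an isomorphism and $w$ is a product of reflections in $(-2)$-curves of $Y'$. Moreover $f$ is given by a monomial matrix.
\end{thmB}

\subsection*{Intermediate covers}

One may ask how much of the universal cover is needed. Double covers are not enough, by \cite{Oud}. For surfaces without $(-2)$-curves the next degree suffices.

\begin{thmC}
Let $X$, $X'$ be Campedelli surfaces with ample canonical class, and $U\to X$, $U'\to X'$ connected \'etale covers of degree four. If there is a Hodge isometry $H^2(U,\Z)_{\mathrm{num}}\to H^2(U',\Z)_{\mathrm{num}}$ which preserves the canonical class and conjugates the deck groups, then the two covers are isomorphic. In particular $X\simeq X'$.
\end{thmC}

Here $H_{\mathrm{num}}$ is $H$ modulo torsion. We do not know whether ampleness is needed in theorem C. Both A and C use the lattice of the cover itself, and we make no claim about the lattices $H^2(X,\Z_\kappa)$ taken separately.

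\subsection*{Earlier work and method}

The idea of recovering an abelian cover of the plane from its K3 quotients appears in the work of Pearlstein and Zhang \cite{PZ}, who prove a generic Torelli theorem for certain Horikawa surfaces. Fang, Nguyen, Wu and Zhang \cite{FNWZ} apply it to \'etale double covers of Persson surfaces, which are branched over eight lines, and recover a generic Persson surface up to two possibilities. These are the closest results we know. In both, the surface is generic, and the action of the whole Galois group over the plane is part of the data. For smooth complete intersections of general type the local Torelli theorem is known \cite{Usu}. The analogue of theorem B can fail for other surfaces with many algebraic classes, because of reflections which are not geometric \cite{DLM}.

Let $\Gamma\simeq(\Z/2)^{n-1}$ be the Galois group of $Y$ over the plane. After some preparation in section \ref{sec:quadrics}, we treat $\Gamma$-equivariant isometries in section \ref{sec:equivariant}, using K3 quotients. The main step, in section \ref{sec:group}, is to recover $\Gamma$ from the Hodge structure, including at special points where the transcendental lattice does not reveal the eigenspaces. For this we study the finite group of Hodge isometries fixing the canonical class, by means of Sylow's theorem, Lefschetz numbers and a $2$-adic property of the cohomology lattice. Section \ref{sec:campedelli} contains the proofs of theorems A and C.

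\subsection*{Notations}

\begin{center}
\begin{tabular}{l p{.75\textwidth}}
$[n]$, $\hi$ & the sets $\set{1,\dots,n}$ and $[n]\setminus\set i$ \\
$\bar Y$, $Y$ & the surface of an arrangement, and its minimal resolution \\
$\Gamma$, $s_i$ & the group of sign changes, and the reflection $x_i\mapsto-x_i$ \\
$\Lambda$, $h$ & the lattice $H^2(Y,\Z)$, and the hyperplane class \\
$\Ecal$, $R$ & the set of exceptional curves, and the lattice they span \\
$Y_I$, $\Lambda_I$ & the surface of a subarrangement, and its pulled back lattice \\
$H_S$ & the eigenspaces of $\Gamma$ in $R^\perp\otimes\Q$ \\
$T(Y)$ & the sublattice of $\Lambda$ on which every $s_i$ acts by $-1$ \\
\end{tabular}
\end{center}

\section{Intersections of diagonal quadrics}
\label{sec:quadrics}

In this section we describe the surfaces and prove three facts about their cohomology. The lattices of subarrangements are primitive (proposition \ref{prop:primitive}), the form on $T(Y)$ is divisible by a large power of two (proposition \ref{prop:divisible}), and the primitive Hodge classes of square $-2$ come from curves (proposition \ref{prop:roots}).

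\subsection{Description and general properties}
\label{ssec:description}

\begin{defn}
An \emph{arrangement} is a family of $n\geq4$ linear forms $\ell_1,\dots,\ell_n$ on $V=\bbC^3$, defining distinct lines in $\PP(V)$, no four of which are concurrent. A \emph{triple} is a set of three indices whose lines are concurrent.
\end{defn}

Two triples share at most one index. A set of five indices contains at most two triples, which then meet. Hence any five of the lines contain four in general position.

Let $\bar Y\subset\PP^{n-1}$ be defined by the quadrics $\sum c_ix_i^2$ such that $\sum c_i\ell_i=0$. It is a complete intersection of $n-3$ quadrics. The group $\Gamma=\set{\pm1}^n/\pm1$ acts on it with quotient $\PP(V)$, the quotient map being given by $x_i^2=\ell_i$. The stabiliser of a point is generated by the $s_i$ for which $x_i$ vanishes there.

The surface $\bar Y$ is smooth except over the triple points. Over a triple $\tau$ it has $2^{n-4}$ nodes, each defined locally by a diagonal quadric in the $x_i$, $i\in\tau$. They form one orbit, with stabiliser $\Gamma_\tau=\pair{s_i: i\in\tau}$.

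Every surface in theorem B arises in this way. Indeed, its equations are the linear relations among some forms $\ell_i$. A zero form or two proportional forms would make it non-normal, and four concurrent lines would give a point of embedding dimension at least four.

The minimal resolution $Y$ is diffeomorphic to a smooth complete intersection \cite{Ati}. So it is simply connected, and $\Lambda=H^2(Y,\Z)$ is unimodular. We have $K_Y=(n-6)h$, hence $h^\perp$ is an even lattice. For an exceptional curve $E\in\Ecal$, let $\tau(E)$ be the triple over which it lies. If $n\geq5$, then $\tau(E)=\set{i: s_iE=E}$. If $n\geq7$, then $\Ecal$ is the set of all $(-2)$-curves.

We call an isomorphism $Y\to Y'$ \emph{monomial} or \emph{diagonal} if it is induced by a matrix of that kind. A linear isomorphism which conjugates each $s_i$ to some $s_j$ permutes the coordinate hyperplanes, so it is monomial. A monomial isomorphism induces a projectivity between the two arrangements. Conversely, every such projectivity lifts, by taking square roots. For $n\geq5$, the diagonal automorphisms are the elements of $\Gamma$.

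\subsection{Subarrangements}

For $I\subset[n]$ with $|I|\geq4$, let $\bar Y_I$ and $Y_I$ be the surfaces of the arrangement $(\ell_i)_{i\in I}$. Then $\bar Y_I=\bar Y/\pair{s_i:i\notin I}$. Since no four lines are concurrent, the quotient map is \'etale over the nodes of $\bar Y_I$. It therefore lifts to a morphism $\pi_I\colon Y\to Y_I$. We set $\Lambda_I=\pi_I^*H^2(Y_I,\Z)$.

\begin{prop}
\label{prop:primitive}
The lattice $\Lambda_I$ consists of the classes in $\Lambda$ which are fixed by the $s_i$, $i\notin I$, and orthogonal to the curves $E$ with $\tau(E)\not\subset I$. In particular it is primitive.
\end{prop}

\begin{proof}
Let $Y^\flat$ be obtained from $Y$ by contracting these curves. Then $Y_I$ is the quotient of $Y^\flat$ by $\pair{s_i:i\notin I}$, which gives the statement over $\Q$. To prove primitivity we may remove one line at a time, so let $I=\hi$. As $\pi_{I*}\pi_I^*=2$, it is enough to show that $\pi_I^*$ is injective modulo $2$.

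The branch curve $B$ of the double cover $p\colon Y^\flat\to Y_I$ is an ample divisor of $\bar Y_I$ which avoids the nodes. So it is connected, and $H^1(Y_I,B;\F_2)=0$ because $Y_I$ is simply connected. If $j$ is the inclusion of $Y_I\setminus B$, the exact sequence
\[ 0\to\F_2\to p_*\F_2\to j_!\F_2\to0 \]
shows that $H^2(Y_I,\F_2)\to H^2(Y^\flat,\F_2)$ is injective. So is $H^2(Y^\flat,\F_2)\to H^2(Y,\F_2)$, since the fibres of $Y\to Y^\flat$ are points and spheres.
\end{proof}

The characters of $\Gamma$ correspond to the subsets $S\subset[n]$ of even size, the character $S$ taking the value $-1$ on $s_i$ exactly when $i\in S$. Decomposing $H^2(\bar Y,\Q)=R^\perp\otimes\Q$ into eigenspaces, as is classical (see \cite{Ter}), we get an orthogonal sum
\begin{equation}
\label{eq:decomposition}
\Lambda\otimes\Q=(R\otimes\Q)\oplus\bigoplus_S H_S .
\end{equation}
The space $\Lambda_I\otimes\Q$ is the sum of $H^2(\bar Y_I,\Q)=\bigoplus_{S\subset I}H_S$ and a subspace of $R\otimes\Q$.

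When $|I|=4$, the surface $\bar Y_I$ is a quadric cone if $I$ contains a triple. Otherwise it is a smooth quadric, whose rulings are exchanged by each $s_i$, $i\in I$. Hence $H_\varnothing=\Q h$, and $H_S=0$ for $|S|=2$. For $|S|=4$, the space $H_S$ is zero if $S$ contains a triple, and is a line otherwise.

\subsection{The anti-invariant lattice}

Let $T(Y)=\set{x\in\Lambda: s_ix=-x\text{ for all }i}$. It is zero for odd $n$. It is orthogonal to $R$, since each $E$ is fixed by some $s_i$. By proposition \ref{prop:primitive},
\begin{equation}
\label{eq:top}
\Lambda\cap H_S=\pi_S^*\,T(Y_S)\qquad(|S|\geq4).
\end{equation}

\begin{prop}
\label{prop:divisible}
For $x,y\in T(Y)$, the integer $x\cdot y$ is even. If $n\geq6$, it is divisible by $2^{n-5}$.
\end{prop}

\begin{proof}
For $n=4$, the lattice $T(Y)$ lies in $h^\perp$, which is even of rank one. Let $n\geq6$ be even, and let $\Gamma^+\subset\Gamma$ be the group of products of an even number of $s_i$. It has order $2^{n-2}$ and fixes $T(Y)$.

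The only nontrivial elements of $\Gamma^+$ with fixed points are the $s_is_j$. Over a double point of the arrangement, these fixed points are isolated. On an exceptional conic $E$, the group $\Gamma^+\cap\Gamma_{\tau(E)}\simeq(\Z/2)^2$ acts faithfully and has no common fixed point. So $\Gamma^+$ acts freely on $Y$ outside a finite set, on which the stabilisers have order two. Let $\Sigma=Y/\Gamma^+$, and let $\Sigma^0$ be the image of the free locus.

Since $H^1(Y,\Z)=0$, the spectral sequence of equivariant cohomology gives an exact sequence
\[ H^2_{\Gamma^+}(Y,\Z)\to\Lambda^{\Gamma^+}\to H^3(\Gamma^+,\Z). \]
The last group is killed by $2$. Hence $2x$ and $2y$ are the Chern classes of equivariant topological line bundles $\mathcal L$ and $\mathcal M$. The stabilisers act trivially on $\mathcal L^{2}$, which therefore descends to $\Sigma$ and gives a class $\alpha\in H^2(\Sigma,\Z)=H^2_c(\Sigma^0,\Z)$. The bundle $\mathcal M$ descends to $\Sigma^0$ and gives $\beta\in H^2(\Sigma^0,\Z)$. Then $\alpha\cdot\beta$ is an integer, and $4x\cdot2y=2^{n-2}\,\alpha\cdot\beta$.
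\end{proof}

\begin{lemma}
\label{lem:minkowski}
Let $M\subset\Lambda$ be a primitive nondegenerate sublattice with $M\cdot M\subset4\Z$. An isometry $\psi$ of $\Lambda$ of finite order which is the identity on $M^\perp$ is the identity.
\end{lemma}

\begin{proof}
For $x\in M$, the vector $x/4$ lies in the dual of $M$, so it is the orthogonal projection of some $z\in\Lambda$. Then $(\psi-1)x=4(\psi-1)z\in4M$. By Minkowski's lemma, an integral matrix of finite order which is congruent to the identity modulo $4$ is the identity.
\end{proof}

\subsection{Hodge classes of square \texorpdfstring{$-2$}{-2}}

\begin{prop}
\label{prop:roots}
Let $n\geq6$. If $\delta\in\Lambda$ has type $(1,1)$, $\delta\cdot h=0$ and $\delta^2=-2$, then $\pm\delta\in\Ecal$.
\end{prop}

\begin{proof}
For $n=6$ this follows from Riemann--Roch on the K3 surface $Y$. Let $n\geq7$ and argue by induction. Recall that the form is negative definite on real $(1,1)$-classes orthogonal to $h$.

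Put $\delta_i=\pi_{\hi*}\delta$. The projection of $\delta$ to $\Lambda_\hi\otimes\Q$ is $\frac12\pi_\hi^*\delta_i$, of square $\frac12\delta_i^2$. As $\delta_i$ is orthogonal to $h$, its square is even, so it is $0$, $-2$ or $-4$. In the last case $\delta$ equals its projection. Proposition \ref{prop:primitive} then gives $\delta=\pi_\hi^*x$ with $x\cdot h=0$ and $x^2=-1$, which is impossible. By induction, $\delta_i$ is therefore zero or an exceptional curve up to sign.

It follows that $\delta$ is orthogonal to $H_S$ for all $S\neq[n]$. Write
\[ \delta=\tfrac12\sum_E m_EE+t,\qquad m_E=-\delta\cdot E\in\Z,\quad t\in T(Y)\otimes\Q, \]
so that $\sum m_E^2\leq4$. If $i\notin\tau(E)$, the coefficient of $\pi_\hi(E)$ in $\delta_i$ is $\frac12(m_E+m_{s_iE})$, and it is an integer. So the parity of $m_E$ is constant on $\Gamma$-orbits. These have at least eight elements, hence all the $m_E$ are even. Then $t\in T(Y)$ and $-2\leq t^2\leq0$. Either $n$ is odd, or $8$ divides $t^2$ by proposition \ref{prop:divisible}. In both cases $t=0$, and $\delta=\pm E$ for some $E$.
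\end{proof}

\begin{defn}
A Hodge isometry $\phi\colon\Lambda\to\Lambda'$ is \emph{effective} if $\phi(h)=h'$ and $\phi(\Ecal)=\Ecal'$.
\end{defn}

The curves of $\Ecal'$ are disjoint, so the reflections in them change their signs independently. We obtain:

\begin{corol}
\label{corol:weyl}
For $n\geq6$, a Hodge isometry $\Lambda\to\Lambda'$ sending $h$ to $h'$ is in a unique way an effective isometry followed by a product of reflections in curves of $\Ecal'$. \qed
\end{corol}

The effective isometries of $\Lambda$ form a group $A$. It is finite, since it preserves a positive definite form by the Hodge--Riemann relations.

\section{Equivariant isometries}
\label{sec:equivariant}

We now prove the Torelli theorem for isometries which commute with $\Gamma$. The K3 quotients determine the arrangement at once. The work lies in showing that the isomorphisms between the quotients come from a single isomorphism. For seven lines with triple points this needs a combinatorial lemma, which we treat first.

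\subsection{Compatibility of signs}

We view an element of $\Gamma$ as a function $[n]\to\F_2$ modulo constants. Suppose that a function $u_i\colon\hi\to\F_2$ is given for each $i$. We call $i$ and $j$ \emph{compatible} if $u_i+u_j$ is constant on $\hi\cap\hj$.

The $u_i$ attached to pairwise compatible indices are, up to constants, restrictions of one function $u$. Indeed, glue two of them, $u_i$ and $u_j$, to get $u$. For a third index $k$, the function $u+u_k$ is constant outside $\set{i,k}$ and outside $\set{j,k}$, hence outside $k$.

\begin{lemma}
\label{lem:seven}
Let $n=7$. Assume that $u_i+u_j$ acts trivially on $H^2(Y_{\hi\cap\hj},\Z)$ for all $i\neq j$. Then six of the indices are pairwise compatible.
\end{lemma}

\begin{proof}
Let $I=\hi\cap\hj$, and let $w_I$ be the restriction of $u_i+u_j$ to $I$. Among the characters occurring in $H^2(Y_I,\Q)$ are the four-element subsets of $I$ containing no triple. For a triple $\tau\subset I$, the pair $I\setminus\tau$ also occurs, on the difference of the two curves over $\tau$. So $w_I$ has sum zero on each of these sets. Whether $I$ contains zero, one or two triples, these conditions say exactly that
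\[ w_I=\text{constant}+\sum_{\tau\subset I}c(\tau;I\setminus\tau)\,\mathbf 1_\tau , \]
where $\tau$ runs over the triples in $I$ and the coefficients in $\F_2$ are unique.

Let $S$ be a set of four indices. The three functions $w_I$ with $I\supset S$ add up to zero on $S$. A triple occurring in them meets $S$ in two or three indices, and at most one triple lies in $S$. If $S=\tau\cup\set p$ for a triple $\tau$, then summing the values over $S$ gives
\begin{equation}
\label{eq:rel1}
\sum_{r\notin\tau\cup\set p}c(\tau;pr)=0 .
\end{equation}
So a triple contained in $S$ contributes nothing to the sum of the $w_I$. For a pair $xy$ in $S$, put $m(xy)=c(\tau;S\setminus\tau)$ if there is a triple $\tau$ with $\tau\cap S=\set{x,y}$, and $m(xy)=0$ otherwise. Then $\sum m(xy)\mathbf 1_{xy}$ is constant on $S$. For any labelling $S=\set{a,b,p,q}$, adding its values at $a$ and $q$ gives
\begin{equation}
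\label{eq:rel2}
m(ab)+m(pq)=m(ap)+m(bq).
\end{equation}

\emph{Step 1: if distinct triples $\tau$ and $\sigma$ meet, then $c(\tau;\sigma\setminus\tau)=0$.}
Fix $\sigma$, and call $\tau$ bad if it violates this. For $b\notin\sigma$, apply \eqref{eq:rel2} to $S=\sigma\cup\set b$. Since $m$ vanishes on the pairs in $\sigma$, it takes the same value on the three pairs containing $b$. So if $b$ lies in one bad triple it lies in three, and these cover all seven indices. Every index outside $\sigma$ then lies in three bad triples, so there are six bad triples. With $\sigma$ they form a Fano plane, which cannot be realised over $\bbC$.

\emph{Step 2: if $c(\tau;pq)=1$, then $p$ and $q$ lie in a triple disjoint from $\tau$.}
Say that two indices are joined if they lie in a triple. If $\set{x,p,r}$ is a triple with $x\in\tau$, then $r\notin\tau$, and $c(\tau;pr)=0$ by step 1. By \eqref{eq:rel1}, exactly one $r$ has $c(\tau;pr)=0$. Hence at most one element of $\tau$ is joined to $p$, and likewise for $q$. Choose distinct $a,b\in\tau$ with $a$ not joined to $p$ and $b$ not joined to $q$. Then \eqref{eq:rel2} gives $m(pq)=m(ab)=1$. So $p$ and $q$ lie in a triple, which is disjoint from $\tau$ by step 1.

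If all the coefficients vanish, all indices are compatible. Otherwise there are two disjoint triples, say $123$ and $456$. Any other triple contains $7$ and meets both, so there is no other disjoint pair. By step 2, nonzero coefficients occur only for $I\subset\set{1,\dots,6}$. Thus $1,\dots,6$ are pairwise compatible.
\end{proof}

\subsection{The equivariant Torelli theorem}

We use the Torelli theorem for K3 surfaces \cite[chapter VIII]{BHPV}: a Hodge isometry which sends an ample class to an ample class is induced by a unique isomorphism. In particular $\Gamma$ acts faithfully on $\Lambda$ for $n=6$. The same holds for all $n\geq6$, because a nonconstant function on $[n]$ is nonconstant on some six indices.

\begin{thm}
\label{thm:equivariant}
Let $n\geq6$. Every effective $\Gamma$-equivariant isometry $\phi\colon\Lambda\to\Lambda'$ is induced by a diagonal isomorphism.
\end{thm}

\begin{proof}
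Let $n=6$. For large $m$, the class $mh-\sum E$ and its image are ample, so $\phi=f_*$ for a unique $f$. By uniqueness $f$ commutes with $\Gamma$. It is linear since it preserves $h$, and so it is diagonal.

Let $n\geq7$ and argue by induction. Equivariance gives $\tau(\phi E)=\tau(E)$. By proposition \ref{prop:primitive}, $\phi$ maps $\Lambda_\hi$ onto $\Lambda'_\hi$. The resulting isometry $H^2(Y_\hi,\Z)\to H^2(Y'_\hi,\Z)$ is equivariant. It is effective, since the exceptional curves of $Y_\hi$ pull back to the classes $E+s_iE$ with $i\notin\tau(E)$. So it is induced by a diagonal isomorphism, and there is a projectivity $p_i$ sending the $j$-th line to the $j$-th line for all $j\neq i$.

Any two of the $p_i$ agree on five lines, hence are equal. The two arrangements are therefore projectively equivalent. After composing with a diagonal isomorphism, we may assume that $Y'=Y$. Then $\phi\in A$, and $\phi$ acts on each $\Lambda_\hi$ as a sign change $u_i\colon\hi\to\F_2$. In particular $u_i+u_j$ acts trivially on $H^2(Y_{\hi\cap\hj},\Z)$.

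If $n\geq8$, all indices are compatible, by faithfulness for $n-2$ lines. If $n=7$, lemma \ref{lem:seven} applies. After composing with an element of $\Gamma$, we may thus assume that $\phi$ is the identity on $\Lambda_\hi$ for all $i\in J$, where $J=[n]$ if $n\geq8$, and $|J|=6$ if $n=7$.

For $E\in\Ecal$, choose distinct $i,j\in J\setminus\tau(E)$. Then $\phi$ preserves the sets $\set{E,s_iE}$ and $\set{E,s_jE}$, so it fixes $E$. It is also the identity on $H_S$ unless $S\supset J$. If $|J|$ is odd we are done, by \eqref{eq:decomposition}. Otherwise $\phi$ is the identity on the orthogonal complement of $M=\Lambda\cap H_J$. By \eqref{eq:top} and proposition \ref{prop:divisible}, the form on $M$ is divisible by $8$ if $n\geq8$. If $n=7$ it is divisible by $4$, as $\pi_J$ has degree two. Lemma \ref{lem:minkowski} gives $\phi=1$.
\end{proof}

\section{Recovering the Galois group from the periods}
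\label{sec:group}

From now on $n\geq7$. Let $N$ be the group of monomial automorphisms of $Y$. An element of $N$ acting trivially on $\Lambda$ commutes with $\Gamma$, so it is diagonal, hence trivial. We thus have inclusions of finite groups
\[ \Gamma\subset N\subset A . \]
We first show that traces distinguish the elements of $\Gamma$ from the other involutions of $N$. With Sylow's theorem, this already shows that the periods determine $Y$ (proposition \ref{prop:sylow}). We then exclude certain isometries of odd order, and deduce that $A=N$.

\subsection{Involutions and their traces}

For $g\in A$, put
\[ \lambda(g)=1+\Tr(g\mid H^{0,2}(Y)),\qquad \mu(g)=2+\Tr(g\mid R^\perp). \]
Both numbers are invariant under conjugation by effective isometries. If $g\in N$, the Lefschetz formula identifies $\mu(g)$ with the Euler characteristic of the fixed locus of $g$ in $\bar Y$.

\begin{prop}
\label{prop:traces}
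We have $\lambda(s_i)=(6-n)2^{n-5}$ and $\lambda(s_is_j)=2^{n-5}$ for $i\neq j$. The other involutions of $\Gamma$ have $\lambda=0$, and if $n=7$ they have $\mu\in\set{0,8}$.

An involution $g\in N\setminus\Gamma$ satisfies $(6-n)2^{n-5}<\lambda(g)<2^{n-5}$. If $\lambda(g)=0$, then $n=7$ and $\mu(g)=4$.
\end{prop}

\begin{proof}
Lift an involution $g\in N$ to a matrix of square one. Suppose that it exchanges $k$ pairs of coordinates up to scalars, fixes $f_+$ coordinates and changes the sign of $f_-$ coordinates. Thus $n=2k+f$, where $f=f_++f_-$. Changing the sign of the lift, we may assume $f_+\geq f_-$. The matrix acts on the span of the $x_i^2$, and on the quotient $V^*$ of this span by the equations of $\bar Y$. Let $d$ be the dimension of the invariant part of $V^*$.

By the Koszul resolution, the generating series of the traces on the homogeneous coordinate ring of $\bar Y$ is
\[ P(t)=\frac{(1-t^2)^{k+f-d}(1+t^2)^{k+d-3}}{(1-t)^{k+f_+}(1+t)^{k+f_-}}
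=(1+t^2)^{k+d-3}(1-t)^{f_--d}(1+t)^{f_+-d}. \]
The alternating trace on $H^\bullet(\bar Y,\Ocal(m))$ is a quasi-polynomial in $m\in\Z$. For large $m$ it is the coefficient of $t^m$ in $P$, which is minus the sum of the residues of $P(t)t^{-m-1}dt$ at $t=\pm1$. So this expression holds for $m=0$ too. Since nodes are rational singularities,
\[ \lambda(g)=-\Res_{t=1}P(t)\frac{dt}t-\Res_{t=-1}P(t)\frac{dt}t . \]
The first term equals
\[ 0\ \text{ if }f_-\geq d,\qquad 2^{k+f_+-3}\ \text{ if }f_-=d-1,\qquad (6-n)2^{k+f_+-4}\ \text{ if }f_-=d-2 . \]
The second is obtained by exchanging $f_+$ and $f_-$.

For $g\in\Gamma$ we have $k=0$, $d=3$, $f_-\geq1$ and $f_+\geq4$, which gives the stated values of $\lambda$. If $n=7$, the element $s_as_bs_c$ fixes eight nodes when $abc$ is a triple, and has no fixed point otherwise.

If $g\notin\Gamma$, it acts nontrivially on the plane, so $d$ is $1$ or $2$. The $f$ forms $\ell_i$ with fixed index are invariant. Hence $f\leq1$ if $d=1$, and $f\leq3$ if $d=2$. For $d=1$ we find $\lambda(g)=2^{k-2}$. For $d=2$ we find
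\[ \begin{array}{c|ccccc}
(f_+,f_-) & (0,0) & (1,0) & (2,0) & (3,0) & (1,1),\ (2,1) \\ \hline
\rule{0pt}{2.6ex}\lambda(g) & (6-n)2^{k-3} & (7-n)2^{k-3} & (6-n)2^{k-2} & (6-n)2^{k-1} & 2^{k-1}
\end{array} \]
Since $2k+f\geq7$, the exponent of $2$ is less than $n-5$ in every case. This proves the inequalities. Moreover $\lambda(g)=0$ only for $n=7$, $d=2$, $k=3$.

In that case, after renumbering and rescaling, $g$ exchanges $x_1$ and $x_2$, $x_3$ and $x_4$, $x_5$ and $x_6$, and fixes $x_7$. The forms $\ell_1-\ell_2$, $\ell_3-\ell_4$, $\ell_5-\ell_6$ define the same line $D$. Let $p_j$ be the point of $D$ where $\ell_j$ vanishes. The points $p_1,p_3,p_5$ are distinct, as no four lines are concurrent. The fixed locus in $\bar Y$ is the disjoint union of
\begin{align*}
F_+&=\set{x_1=x_2,\ x_3=x_4,\ x_5=x_6},\\
F_-&=\set{x_1=-x_2,\ x_3=-x_4,\ x_5=-x_6,\ x_7=0}.
\end{align*}
The curve $F_+$ covers $D$, with $2^{3-m}$ points over a point where $m$ of $\ell_1,\ell_3,\ell_5,\ell_7$ vanish. The finite set $F_-$ lies over $p_7$. If $p_7\notin\set{p_1,p_3,p_5}$, their Euler characteristics are $0$ and $4$. Otherwise they are $2$ and $2$. So $\mu(g)=4$.
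\end{proof}

\begin{corol}
\label{corol:closed}
Let $\phi\colon\Lambda'\to\Lambda$ be effective, and let $\Gamma'$ be the group of sign changes of $Y'$.
\begin{enumerate}
\item We have $\phi\Gamma'\phi^{-1}\cap N\subset\Gamma$.
\item If $\phi\Gamma'\phi^{-1}=\Gamma$, then $\phi$ is induced by a monomial isomorphism. In particular $N$ is the normaliser of $\Gamma$ in $A$.
\end{enumerate}
\end{corol}

\begin{proof}
The first claim is immediate from the proposition. For the second, the $s_i$ are the only elements of $\Gamma$ with $\lambda<0$. So $\phi$ becomes equivariant after renumbering the lines of $Y'$, and theorem \ref{thm:equivariant} applies.
\end{proof}

\begin{prop}
\label{prop:sylow}
The group $N$ contains a Sylow $2$-subgroup of $A$. If $\phi\colon\Lambda'\to\Lambda$ is effective, there is $a\in A$ such that $a\phi$ is induced by a monomial isomorphism.
\end{prop}

\begin{proof}
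Let $Q\supset\Gamma$ be a Sylow $2$-subgroup. An element normalising $Q\cap N$ conjugates $\Gamma$ into $N$, hence onto $\Gamma$ by corollary \ref{corol:closed}, so it lies in $N$. Thus $Q\cap N$ is its own normaliser in the $2$-group $Q$, which forces $Q\subset N$.

Now $\phi\Gamma'\phi^{-1}$ is a $2$-subgroup of $A$, so some $a\in A$ conjugates it into $N$. Apply both parts of corollary \ref{corol:closed} to $a\phi$.
\end{proof}

\subsection{Isometries of odd order}

\begin{prop}
\label{prop:odd}
Let $g\in A$ have odd order $m$. If every element of $\Gamma$ conjugates $g$ to $g$ or $g^{-1}$, then $g=1$.
\end{prop}

\begin{proof}
We first show that $g$ fixes each $E\in\Ecal$. Let $\tau=\tau(E)$. The centraliser of $g$ in $\Gamma_\tau$ has order at least four, and it stabilises $gE$. As $n\geq7$, the stabilisers attached to distinct triples meet in a group of order at most two. So $g$ permutes the $2^{n-4}$ curves over $\tau$. Its orbits among them are permuted transitively by $\Gamma$, so they have a common odd size, which must be one.

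Let $\Z_{(2)}$ be the localisation of $\Z$ at $2$. The orthogonal projector $p=1-\frac1m\sum_j g^j$ preserves $\Lambda\otimes\Z_{(2)}$, commutes with $\Gamma$, and kills $h$ and $R$. In particular it preserves each $H_S$. Suppose $p\neq0$, and take $S$ minimal with $pH_S\neq0$. Then $|S|\geq4$. By minimality and \eqref{eq:top},
\[ p(\Lambda_S)\subset(\Lambda\otimes\Z_{(2)})\cap H_S=\pi_S^*\,T(Y_S)\otimes\Z_{(2)} . \]
So $p$ induces a nonzero orthogonal projector of the unimodular lattice $H^2(Y_S,\Z_{(2)})$, with image in $T(Y_S)\otimes\Z_{(2)}$. This image is an orthogonal direct summand, hence is unimodular. But all its inner products are even, by proposition \ref{prop:divisible}. This contradiction shows that $p=0$, that is, $g=1$.
\end{proof}

\subsection{The strong Torelli theorem}

In the language of finite groups, corollary \ref{corol:closed} says that $\Gamma$ is a strongly closed abelian subgroup of $A$, a situation studied in general by Goldschmidt \cite{Gol}. We only need the classical device of looking at the dihedral group generated by two involutions.

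\begin{thm}
\label{thm:normal}
The group $\Gamma$ is normal in $A$. Equivalently, $A=N$.
\end{thm}

\begin{proof}
Suppose not. Choose a conjugate $\Gamma_1\neq\Gamma$ for which $Z=\Gamma\cap\Gamma_1$ has maximal order, and let $C$ be the centraliser of $Z$ in $A$. It contains $\Gamma$ and $\Gamma_1$. By maximality,
\begin{equation}
\label{eq:TI}
c\in C,\quad u\in\Gamma\setminus Z,\quad cuc^{-1}\in\Gamma\quad\Longrightarrow\quad c\in N,
\end{equation}
and the same holds for $\Gamma_1$ and its normaliser.

\emph{Step 1: for $u\in\Gamma\setminus Z$ and $v\in\Gamma_1\setminus Z$, the element $uv$ has odd order in $C/Z$.}
Let $m$ be the odd part of the order of $uv$, and put $z=(uv)^m$. In the dihedral group $\pair{u,v}$, the element $uz=v(uv)^{m-1}$ is conjugate to $v$, and $\pair{u,uz}$ is a $2$-group. By proposition \ref{prop:sylow}, this $2$-group is conjugate to a subgroup of $N$. Its two generators then land in $\Gamma$, by corollary \ref{corol:closed}. So $z$ is conjugate to an element of $\Gamma$. In particular $z^2=1$, and $z$ commutes with $u$ and $v$. By \eqref{eq:TI} we get $z\in N$, hence $z\in\Gamma$ by corollary \ref{corol:closed}. In the same way $z\in\Gamma_1$, so $z\in Z$.

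Write $|\Gamma/Z|=2^r$.

\emph{Step 2: the case $r=1$.}
The element $(uv)^2$ has odd order. It is centralised by $Z$ and inverted by $u$, and $\Gamma=\pair{Z,u}$. By proposition \ref{prop:odd} it is trivial. Then $m=1$ and $uv\in Z$, contradicting $v\notin\Gamma$.

\emph{Step 3: the case $r\geq2$.}
By step 1, every nontrivial element of $\Gamma/Z$ is conjugate in $C/Z$ to the image of $v$. By \eqref{eq:TI}, the group $J=N\cap C$ is therefore transitive on these $2^r-1$ elements.

The group $J$ permutes the indices, and so acts on $\F_2^n$. Let $\tilde Z\subset\F_2^n$ be the preimage of $Z$, of dimension $n-r$, and let $J_0$ be the subgroup of $J$ fixing $\tilde Z$ pointwise. As $J$ acts trivially on $Z$, the quotient $J/J_0$ embeds in $\Hom(Z,\F_2)$. It is a $2$-group and $2^r-1$ is odd, so $J_0$ is still transitive on the nontrivial elements of $\Gamma/Z$.

The elements of $\tilde Z$ are constant on the $J_0$-orbits in $[n]$, so there are at least $n-r$ orbits. Some $s_i$ is not in $Z$, and the orbit of $i$ has at least $2^r-1$ elements. Hence $2^r-2\leq r$. So $r=2$, and $J_0$ has one orbit of size three and fixes all other indices.

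Thus some projectivity permutes three of the lines cyclically and preserves each of the $n-3\geq4$ others. View the lines as points of the dual plane, no four of them collinear, and take four of the fixed ones. They are not in general position, so three lie on a line, which is then fixed pointwise. The fourth is a point $o$ off this line. The projectivity preserves every line through $o$. So the three permuted points are collinear with $o$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem B]
Since $K_Y=(n-6)h$, we have $\phi(h)=h'$. By corollary \ref{corol:weyl}, we can write $\phi=w\phi_0$ uniquely with $\phi_0$ effective. By proposition \ref{prop:sylow} and theorem \ref{thm:normal}, $\phi_0=f_*$ for a monomial isomorphism $f$.

Any isomorphism induces an effective isometry, so it remains to see that $f_*$ determines $f$. An automorphism acting trivially on $\Lambda$ acts trivially on $H^0(Y,K_Y)$. It is then the identity, because the canonical map is birational.
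\end{proof}

In particular every automorphism of $Y$ is monomial. For lines in general position this is a case of a theorem of Hidalgo, Hughes and Leyton-\'Alvarez \cite{HHL}.

\section{The period map of Campedelli surfaces}
\label{sec:campedelli}

We return to $n=7$. Theorem A is a direct consequence of theorem B. For theorem C only part of the lattice is available, and we recover the eigenspaces from the quadrics of rank four which contain $Y$.

\subsection{The universal cover}

We use the following structure theorem.

\begin{thm}[Miyaoka \cite{Miy}; see also {\cite[\S1.1]{Oud}}]
The canonical model of the universal cover of a Campedelli surface is a complete intersection of four diagonal quadrics in $\PP^6$, and $G$ acts on the coordinates by its seven nontrivial characters.
\end{thm}

So the lines are indexed by the nonzero elements of $\hat G=\Hom(G,\F_2)$, and $G\subset\Gamma$ acts on $H_S$ by the character $\sigma(S)=\sum_{i\in S}i$.

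\begin{proof}[Proof of theorem A]
Write $\phi=wf_*$ as in theorem B. By corollary \ref{corol:weyl}, the group of Hodge isometries of $\Lambda'$ fixing $h'$ is $W'\rtimes A'$, where $W'$ is the reflection group. Projecting the equality $w(f_*Gf_*^{-1})w^{-1}=G'$ to $A'=\Aut(Y')$ gives $fGf^{-1}=G'$. Hence $f$ descends to an isomorphism $X\to X'$.
\end{proof}

\begin{corol}
\label{corol:thirty}
Let $X$ be a Campedelli surface. Up to isomorphism, there are at most $30$ Campedelli surfaces $X'$ such that $(H^2(Y',\Z),K_{Y'})$ is Hodge isometric to $(H^2(Y,\Z),K_Y)$. For general $X$ there are exactly $30$.
\end{corol}

\begin{proof}
By theorem B, such an $X'$ is the quotient of $Y$ by the subgroup of $\Gamma$ attached to some labelling of the lines by $\hat G\setminus\set0$. There are $7!/|\GL_3(\F_2)|=30$ such subgroups. For a general arrangement they all act freely, and $\Aut(Y)=\Gamma$ is abelian, so no two of them are conjugate.
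\end{proof}

\subsection{Quadrics of rank four}

From now on $K_X$ is ample, so there are no triples and $Y=\bar Y$. For $|S|=4$, let $v_S\in H_S$ be the pull-back of the difference of the two rulings of the quadric $Y_S$. It is defined up to sign, $v_S^2=-16$, and $(h\pm v_S)/2\in\Lambda$.

\begin{lemma}
\label{lem:rulings}
If $v\in\Lambda$ has type $(1,1)$, $v\cdot h=0$, $v^2=-16$ and $(h+v)/2\in\Lambda$, then $v=\pm v_S$ for some $S$.
\end{lemma}

\begin{proof}
Consider the line bundles $F_\pm=(h\pm v)/2$. We have $F_\pm^2=0$, $F_\pm\cdot h=8$ and $F_++F_-=K_Y$. As $\chi(\Ocal_Y)=8$, Riemann--Roch gives $h^0(F_+)+h^0(F_-)\geq4$.

A smooth complete intersection curve of degrees $2\leq a_1\leq\dots\leq a_r$ has gonality at least $(a_1-1)a_2\cdots a_r$ \cite[4.12]{Laz}. So a smooth hyperplane section $C$ of $Y$ has gonality at least $8$. Since $(F_\pm-h)\cdot h<0$, the sections of $F_\pm$ restrict injectively to $C$, where they have degree $8$. It follows that $|F_+|$ and $|F_-|$ are pencils with no base point on any such $C$, hence with no base point at all.

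By the base point free pencil trick, the kernel of $H^0(F_+)\otimes H^0(F_-)\to H^0(h)$ is $H^0(v)=0$. So $Y$ lies on a quadric of rank four, whose rulings cut out the two pencils. Every quadric containing $Y$ is diagonal, so this one is the equation of some $Y_S$.
\end{proof}

\begin{lemma}
\label{lem:glue}
\begin{enumerate}
\item For each set $I$ of five indices, $\Lambda$ contains a class of the form $\frac14(h+\sum_{S\subset I}\pm v_S)$.
\item For each set $\theta$ of three indices there is $\delta\in\Lambda$ such that $\delta\cdot h=0$, $\delta\cdot v_S=\pm2$ if $\theta\subset S$, and $\delta\cdot v_S=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the quartic del Pezzo surface $Y_I$, the classes $h$ and $v_S$, $S\subset I$, form an orthogonal rational basis, with squares $4$ and $-4$. A line has degree one and meets the nef classes $(h\pm v_S)/2$ nonnegatively. So its product with each $v_S$ is $\pm1$, and its pull-back has the required form.

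(2) Arrangements in general position form a connected family, and parallel transport preserves $h$ and $\pm v_S$. We may thus work near an arrangement whose only triple is $\theta=\set{a,b,c}$. Let $\delta$ be the vanishing sphere of a node, in the local model $x_a^2+x_b^2+x_c^2=t$. Each of $s_a$, $s_b$, $s_c$ reverses its orientation, so $\delta$ is orthogonal to $H_S$ unless $\theta\subset S$. If $\theta\subset S$ and $|S|=4$, then $\pi_S$ maps it isomorphically onto the vanishing sphere of the quadric $Y_S$, whose class is the difference of the rulings.
\end{proof}

\subsection{Covers of degree four}

For the double cover attached to $\kappa$, the holomorphic $2$-form is pulled back from the K3 surface of the six lines other than $\kappa$. Moving the line $\kappa$ leaves its periods unchanged, as observed in \cite{Oud}. So the degree in theorem C cannot be lowered.

\begin{proof}[Proof of theorem C]
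Write $U=Y/g$, with $g\in G$ of order two. Since $g$ acts freely and $H^3(\Z/2,\Z)=0$, pull-back identifies $H^2(U,\Z)_{\mathrm{num}}$ with $\Lambda^g$, doubling the form. Let $L$ be the set of the three nonzero characters which vanish on $g$, and $P$ the set of the other four. We view the pairs $e\subset P$ as the edges of a complete graph. The eigenspaces $H_S$ in $\Lambda^g\otimes\Q$, and the characters of $G$ on them, are
\[ \begin{array}{c|cccc}
S & \varnothing & P & S(c,e)=(L\setminus\set c)\cup e & \hat c \\ \hline
\sigma(S) & 0 & 0 & c+\sigma(e) & c
\end{array} \]
where $c\in L$, $e$ is an edge, and $\hat c$ is the set of all indices other than $c$. In particular $G/\pair g$ acts faithfully. We can identify $G'$ with $G$ in such a way that $U'=Y'/g$ and the given isometry $\phi\colon\Lambda^g\to\Lambda'^g$ is $G$-equivariant.

\emph{Step 1: $\phi$ is $\Gamma$-equivariant after a relabelling.}
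By lemma \ref{lem:rulings}, $\phi(v_S)=\pm v'_{\rho(S)}$ for a permutation $\rho$ of the $19$ sets $P$ and $S(c,e)$. By orthogonality and $G$-equivariance, $\phi(H_{\hat c})=H'_{\hat c}$.

Call a family $\mathcal F$ of these $19$ sets \emph{even} if $\Lambda^g$ contains a class $\frac14(mh+\sum m_Sv_S)$, with integers $m$, $m_S$, such that $m_S$ is odd exactly for $S\in\mathcal F$. We claim that the even families are the $\set{S(c,e): c\in L,\ e\in z}$, where $z$ is a cycle modulo $2$ of the graph.

By lemma \ref{lem:glue}(2), any three indices lie in an even number of members of an even family $\mathcal F$. Taking three indices in $P$ shows that $P\notin\mathcal F$. Taking one in $L$ and two in $P$ shows that the condition $S(c,e)\in\mathcal F$ does not depend on $c$. Taking two in $L$ and one in $P$ shows that the edges concerned form a cycle. Conversely, given a cycle $z$, add up the classes of lemma \ref{lem:glue}(1) for $I=L\cup e$, $e\in z$. For $x\in P$, the integer $m_{L\cup\set x}$ in this sum is even. We remove it by subtracting a multiple of $(h+v_{L\cup\set x})/2$, and the claim follows.

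The permutation $\rho$ preserves even families. Every edge lies in a cycle, and cycles separate edges. So $\rho(P)=P$ and $\rho(S(c,e))=S(c',\bar\rho e)$, where $\bar\rho$ is a permutation of the edges preserving cycles. It permutes the four triangles, hence comes from a permutation of $P$.

As $c$ runs over $L$, the character $c+\sigma(e)$ takes every value in $L\cup\set0$ except $\sigma(e)$. So $G$-equivariance gives $\sigma(\bar\rho e)=\sigma(e)$, and then $c'=c$. The first equality says that $\bar\rho$ is the translation of $P$ by some $t\in L\cup\set0$. Relabel the lines of $Y'$ by the automorphism $i\mapsto i+i(g)t$ of $\hat G$, which fixes $L$ pointwise. Then $\phi(H_S)=H'_S$ for every $S$ in the table, so $\phi$ is $\Gamma$-equivariant.

\emph{Step 2: the arrangements agree.}
Write $L=\set{a,b,c}$ and consider the K3 surfaces $Z=Y_{\hat c}$ and $Z'=Y'_{\hat c}$. On them $g$ induces $\iota=s_as_b$, which has isolated fixed points and so is symplectic. By proposition \ref{prop:primitive}, $\phi$ gives an equivariant Hodge isometry $H^2(Z,\Z)^\iota\to H^2(Z',\Z)^\iota$ preserving $h$.

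For a symplectic involution, the orthogonal complement of the invariant lattice is of type $(1,1)$ and isometric to $E_8(-2)$ \cite[\S5]{Mor}. The group $O(E_8)$ maps onto the orthogonal group of the discriminant form of $E_8(-2)$, with kernel $\pm1$ \cite[VI, \S4, exercise 1]{Bou}. So our isometry extends to a Hodge isometry of the K3 lattices, which is induced by a linear isomorphism $f\colon Z\to Z'$.

The description of the kernel also shows that $1$ and $\iota$ are the only automorphisms of $Z$ acting trivially on $H^2(Z,\Z)^\iota$. Hence $f^{-1}s_if\in\set{s_i,s_is_as_b}$ for each $i\neq c$. If $i\in P$, the second element has no fixed point, so $f^{-1}s_if=s_i$. Thus $f$ is monomial. It induces a projectivity $p_c$ which matches the lines indexed by $P$ one by one, and the lines $a$, $b$ as a pair.

The four lines indexed by $P$ are in general position, so $p_c$ does not depend on $c\in L$. This projectivity matches each pair in $L$, hence each element of $L$. It lifts to a diagonal isomorphism $Y\to Y'$, which commutes with $G$ and identifies the two covers.
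\end{proof}

\end{document}
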